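\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm*}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGaL}{P\mathit{\Gamma}L}

\begin{document}

\title[Block-transitive Steiner $6$-designs]{A short proof that no Steiner $6$-design is block-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-trivial Steiner $6$-designs exist, but none of them has a block-transitive group of automorphisms. M.~Huber proved this apart from a family of groups $\PGaL(2,p^e)$, and X.~Wang, Z.~Huang and W.~Liu recently eliminated that family. We give a short proof of the full statement which uses neither result. Starting from the classification of the finite $3$-homogeneous groups, we count subgroups of prime order that fix a block. Subgroups of order $2$ rule out all affine groups at once. Subgroups of order $3$ rule out all groups between $PSL(2,q)$ and $\PGaL(2,q)$, with no analysis of field automorphisms.
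\end{abstract}

\maketitle

\section{Introduction}

The existence of $t$-designs for large $t$ was for a long time a leading problem of design theory. L.~Teirlinck~\cite{Teir} solved it for designs of large index, and P.~Keevash~\cite{Kee} for Steiner designs. It is natural to ask how symmetric such designs can be. P.~Cameron and C.~Praeger~\cite{CP} conjectured in 1993 that a non-trivial $6$-design is never block-transitive. For Steiner designs, M.~Huber announced in~\cite{Hu08} and proved in~\cite{Hu10} that the only block-transitive groups which might occur are $\PGaL(2,p^e)$ with $p\in\{2,3\}$ and $e$ an odd prime power. X.~Wang, Z.~Huang and W.~Liu~\cite{WHL} have since excluded these groups.

The main difficulty lies with the groups $G$ between $PSL(2,q)$ and $\PGaL(2,q)$. Huber compares the number of blocks with $|G|$. This requires separate arguments for $PSL(2,q)$ and for its overgroups in characteristic $2$, $3$ and greater than $3$, a study of the field automorphisms that fix a block, and an elimination by hand of the block sizes below $21$. Wang, Huang and Liu take his theorem as their starting point. They bound the number of blocks fixed by an involution by the order of its centralizer, deduce $e<13$, and examine the remaining fields.

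In this paper we replace both arguments by one double count. It expresses the number of subgroups of order $3$ in $PSL(2,q)$ that fix a given block in terms of the design parameters alone, so that the order of $G$ plays no part. This number has to be a positive integer, but the formula gives less than $1$ for block sizes above $17$, and one small table settles the rest. The same count with subgroups of order $2$ handles all affine groups together. We thus obtain Huber's theorem without its exceptions. As in the earlier work, the first step is the reduction to the known $3$-homogeneous groups, which depends on the classification of the finite simple groups. This reduction is the only substantial result that we quote.

\section{Steiner Designs}

A \emph{Steiner $6$-design} $\D=(X,\B)$ consists of a set $X$ of $v$ \emph{points} and a set $\B$ of $k$-subsets of $X$, the \emph{blocks}, such that any six points lie in exactly one block. We write $b=|\B|$, and call $\D$ \emph{non-trivial} if $6<k<v$. The group $\Aut(\D)$ consists of the permutations of $X$ that preserve $\B$. A subgroup is \emph{block-transitive} if it has a single orbit on $\B$, and \emph{$3$-homogeneous} if it has a single orbit on the $3$-subsets of $X$. A subgroup \emph{fixes} a block if it stabilizes that block as a set.

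\section{Basic Properties}

We need two classical facts about the parameters. The second is due to P.~Cameron~\cite[Thm.\,3A.4]{Cam76}. Both proofs are short, and we include them.

\begin{prop}\label{basic}
Let $\D$ be a non-trivial Steiner $6$-design.
\begin{enumerate}
\item[(a)] For $0\le i\le 6$, any $i$ points lie in exactly $\lambda_i=\binom{v-i}{6-i}\big/\binom{k-i}{6-i}$ blocks. In particular, $b=\binom v6\big/\binom k6$, and $k-5$ divides $v-5$.
\item[(b)] \emph{(Cameron 1976).} $v-5\ge (k-4)(k-5)$. In particular, $v\ge 11$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), count the $6$-subsets containing the given $i$ points according to the block in which they lie.

For (b), choose a block $B$, a $4$-subset $S\subset B$ and a point $y\notin B$. For $x\in B\setminus S$, let $B_x$ be the block containing $S\cup\{x,y\}$. Distinct blocks share at most five points, so $B_x\cap B=S\cup\{x\}$. Hence the $k-4$ blocks $B_x$ are distinct. They all contain the $5$-set $S\cup\{y\}$, so they are pairwise disjoint outside it, and each has $k-5$ points outside it.
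\end{proof}

\section{Symmetry and Fixed Blocks}

The following is a special case of~\cite[Thm.\,2.1]{CP}.

\begin{prop}[Cameron \& Praeger 1993]\label{hom}
A block-transitive group of automorphisms of a non-trivial Steiner $6$-design is $3$-homogeneous.
\end{prop}

The finite $3$-homogeneous groups are known (see~\cite{Cam81,Kan,Lie,LW}). A coarse form of the list is enough for us.

\begin{thm}\label{list}
Let $G$ be a $3$-homogeneous permutation group on a finite set $X$ of size $v\ge 11$. Then $G$ is of one of the following types.

\smallskip
\noindent\textbf{(A) Affine Type:} $v=2^d$, and $G$ has an elementary Abelian normal subgroup $T$ acting regularly on $X$.

\smallskip
\noindent\textbf{(B) Almost Simple Type:} one of the following holds.
\begin{enumerate}
\item[(1)] $G$ contains the alternating group $A_v$.
\item[(2)] $X$ is the projective line over $GF(q)$, so that $v=q+1$, and $PSL(2,q)\le G\le \PGaL(2,q)$.
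\item[(3)] $v\in\{11,12,22,23,24\}$, and the socle of $G$ is a Mathieu group. If $v=23$, then $G=M_{23}$.
\end{enumerate}
\end{thm}

Our tool is the next lemma. It rests on the standard observation, used repeatedly in~\cite{Hu10}, that a group stabilizing a $6$-subset fixes the block through that subset. The resulting count of the blocks fixed by a single involution appears in~\cite[Lemma\,2.9]{WHL}, and Y.~Gan and W.~Liu~\cite{GL} count the blocks fixed by an element of order $3$ in a Steiner $3$-design by means of its cycles. We sum such counts over a conjugation-invariant set of subgroups and keep the result as an exact identity.

\begin{lem}\label{count}
Let $G\le\Aut(\D)$ be block-transitive on a non-trivial Steiner $6$-design $\D$. Let $\ell\in\{2,3\}$ and $h=6/\ell$. Let $\Sigma$ be a non-empty set of subgroups of order $\ell$ of $G$ that is closed under conjugation in $G$, and suppose that each member of $\Sigma$ fixes fewer than $\ell$ points. Then every block is fixed by exactly
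\[
s=|\Sigma|\cdot\frac{\binom{\lfloor v/\ell\rfloor}{h}}{\binom{\lfloor k/\ell\rfloor}{h}}\cdot\frac{\binom k6}{\binom v6}
\]
members of $\Sigma$. In particular, $s$ is a positive integer.
\end{lem}

\begin{proof}
Let $C\in\Sigma$. Since $C$ fixes fewer than $\ell$ points, it has exactly $\lfloor v/\ell\rfloor$ orbits of length $\ell$ on $X$, and every block fixed by $C$ contains exactly $\lfloor k/\ell\rfloor$ of them. The union of any $h$ of these orbits is a $C$-invariant $6$-set. It lies in a unique block, which is therefore fixed by $C$. Hence $C$ fixes exactly $\binom{\lfloor v/\ell\rfloor}{h}\big/\binom{\lfloor k/\ell\rfloor}{h}$ blocks, and this number is positive.

As $G$ permutes $\Sigma$ and is transitive on $\B$, all blocks are fixed by the same number $s$ of members of $\Sigma$. The number of pairs $(C,B)\in\Sigma\times\B$ in which $C$ fixes $B$ is thus
\[
sb=|\Sigma|\binom{\lfloor v/\ell\rfloor}{h}\Big/\binom{\lfloor k/\ell\rfloor}{h}.
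\]
Now substitute the value of $b$ from Proposition~\ref{basic}\,(a).
\end{proof}

\section{Non-Existence of Block-transitive Steiner $6$-Designs}

\begin{mthm*}
No non-trivial Steiner $6$-design admits a block-transitive group of automorphisms.
\end{mthm*}

Suppose that $G\le\Aut(\D)$ is block-transitive on a non-trivial Steiner $6$-design $\D$. By Propositions~\ref{basic}\,(b) and~\ref{hom}, $G$ is one of the groups in Theorem~\ref{list}.

\subsection*{(A) Affine Type}

Apply Lemma~\ref{count} to the $v-1$ subgroups of order $2$ of $T$. They fix no point but do fix blocks, so $k$ is even and $k\ge 8$. The lemma gives
\[
s=(v-1)\cdot\frac{v(v-2)(v-4)}{k(k-2)(k-4)}\cdot\frac{\binom k6}{\binom v6}
=\frac{(k-1)(k-3)(k-5)}{(v-3)(v-5)}.
\]
By Proposition~\ref{basic}\,(b), we have $v-5\ge(k-4)(k-5)$, and hence also $v-3\ge 3(k-4)+2\ge 2(k-1)$. It follows that $s\le\frac{k-3}{2(k-4)}<1$, a contradiction.

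\subsection*{(B) Almost Simple Type}\mbox{}

\smallskip
\emph{Case} (1): $A_v\le G$.

\smallskip
The group $A_v$ is transitive on $k$-subsets, so every $k$-subset is a block. As $6<k<v$, six points then lie in more than one block, a contradiction.

\medskip
\emph{Case} (2): $PSL(2,q)\le G\le\PGaL(2,q)$ and $v=q+1$.

\smallskip
Let $\Sigma$ be the set of all subgroups of order $3$ of $PGL(2,q)$. They lie in $PSL(2,q)$, which has index at most $2$, and hence in $G$. They are permuted by $G$ under conjugation. Since $PGL(2,q)$ is sharply $3$-transitive, each of them fixes at most two points. For the same reason, any three distinct points $x_1,x_2,x_3$ determine a unique element with $x_1\mapsto x_2\mapsto x_3\mapsto x_1$, and this element has order $3$. Thus every $3$-subset of $X$ is an orbit of exactly one member of $\Sigma$.

Put $u=\lfloor v/3\rfloor$ and $m=\lfloor k/3\rfloor$. Each member of $\Sigma$ has $u$ orbits of length $3$, so $|\Sigma|=\binom v3/u$, and Lemma~\ref{count} gives
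\[
s=\frac{u-1}{6m(m-1)}\cdot\frac{k(k-1)(k-2)(k-3)(k-4)(k-5)}{(v-3)(v-4)(v-5)}.
\]
The multiples of $3$ among $k,k-1,\dots,k-5$ are $3m$ and $3(m-1)$. Let $P$ be the product of the other four numbers. The multiple of $3$ among $v-3,v-4,v-5$ is $3(u-1)$. Let $Q$ be the product of the other two. After cancelling, we have
\begin{equation}\label{key}
s=\frac{P}{2Q}.
\end{equation}
Modulo $3$, we have $P\equiv(1\cdot2)^2\equiv1$ and $2Q\equiv 2(1\cdot 2)\equiv 1$. Hence $s\equiv1\pmod 3$.

Next, $P\le k(k-1)(k-3)(k-4)<(k-2)^4$, while Proposition~\ref{basic}\,(b) gives $Q\ge(v-4)(v-5)>(k-4)^2(k-5)^2$. Therefore
\[
s<\frac12\Bigl(\frac{k-2}{k-4}\Bigr)^2\Bigl(\frac{k-2}{k-5}\Bigr)^2 .
\]
The right-hand side decreases with $k$. It equals $16384/16562<1$ at $k=18$, so $k\le17$. It equals $2401/800<4$ at $k=9$, so $s<4$ whenever $k\ge9$. For $k=7$ and $k=8$, equation~\eqref{key} and the bound on $Q$ give $s<140/36$ and $s<560/144$ respectively, so again $s<4$. Consequently $s=1$, that is, $Q=P/2$. The possible values are listed below, together with $y=\lfloor\sqrt{P/2}\rfloor$.
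\[
\begin{array}{c|cccccccc}
k      & 7   & 8,\,9 & 10   & 11,\,12 & 13   & 14,\,15 & 16    & 17\\ \hline
P/2    & 140 & 560   & 1400 & 3080    & 5720 & 10010   & 16016 & 24752\\
y      & 11  & 23    & 37   & 55      & 75   & 100     & 126   & 157\\
y(y+1) & 132 & 552   & 1406 & 3080    & 5700 & 10100   & 16002 & 24806
\end{array}
\]

If $3$ divides $v-4=q-3$, then $q$ is a power of $3$ and $Q=(q-2)(q-4)$ is odd, whereas $P/2$ is even. So $Q$ is $(v-3)(v-4)$ or $(v-4)(v-5)$. Being a product of two consecutive integers, it equals $y(y+1)$. By the table, $k\in\{11,12\}$ and $Q=55\cdot56$, so $v=59$ or $v=60$. The first is impossible because $58$ is not a prime power. The second is impossible because $k-5\in\{6,7\}$ does not divide $v-5=55$.

\medskip
\emph{Case} (3): $v\in\{11,12,22,23,24\}$.

\smallskip
We use Proposition~\ref{basic}, as in~\cite{Hu10}. Since $k-5$ divides $v-5$ and $1<k-5<v-5$, the number $v-5$ is not prime. This excludes $v=12$, $22$ and $24$. If $v=11$, then $k=7$, and $\lambda_2=126/5$ is not an integer. If $v=23$, then $k\le8$, so $19$ divides $b=\binom{23}{6}\big/\binom k6$. But by block-transitivity $b$ divides $|M_{23}|=2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$, a contradiction.

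\medskip
All the groups in Theorem~\ref{list} have now been excluded, and the Main Theorem follows. \qed

\end{document}
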